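\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cl}{\mathrm{Cl}}

\title{Lampcloner random walks on Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the natural random walk on a lampcloner group, the linear analogue of a lamplighter group, has the Liouville property if and only if the underlying group is virtually cyclic. In particular, the walk over $\Z^2$ has positive speed although the underlying walk is recurrent. Over $\Z$, its displacement and entropy at time $n$ are smaller than $n$ by polylogarithmic factors.
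\end{abstract}

\noindent\textbf{MSC2020:} 60B15; 60J50; 60J55; 60K35

\section{Introduction}

Attach a coordinate with values in a finite field $\F$ to each vertex of a Cayley graph of a group $G$, and let a walker perform simple random walk on the graph. Each time the walker crosses an edge, a uniformly chosen invertible $2\times2$ matrix is applied to the two coordinates at its ends. The accumulated matrix and the position of the walker together form a random walk on the \emph{lampcloner group} $\Cl(G)$ (Definition \ref{Def:cloner}). Genevois and Tessera \cite{GT} studied these groups alongside the lamplighter groups $\Z_2\wr G$ and the lampshuffler groups, in which permutations take the place of matrices; see also \cite{CD}.

For the last two families, much is known about the relation between the walk and its projection to $G$. Kaimanovich and Vershik \cite{KV} proved that simple random walk on $\Z_2\wr\Z^d$ has the Liouville property, meaning that all bounded harmonic functions are constant, exactly when its projection is recurrent. The distance $|Y_n|$ travelled in $n$ steps is governed by the range of the projection (see \cite{Er}):
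\begin{equation}\label{eq:lamp}
E|Y_n|\asymp n^{1/2}\quad(d=1),\qquad E|Y_n|\asymp \frac{n}{\log n}\quad(d=2),\qquad E|Y_n|\asymp n\quad(d\ge3).
\end{equation}
Yadin \cite{Ya} found the escape exponent $3/4$ for the lampshuffler over $\Z$, and Silva \cite{Si} described the Poisson boundary of lampshuffler walks with transient projection to $\Z^d$. Gournay \cite{Go} recently developed recurrence criteria for the Liouville property of group extensions, with wreath products and lampshufflers among the examples. This leads to the following problem.

\medskip
{\bf (Question)} Over which groups $G$ does the lampcloner walk have the Liouville property? Is recurrence of $G$ still the criterion?

\medskip\noindent
The transient case can be handled as for lamplighters. We know of no earlier answer in the recurrent case. There, every column of the accumulated matrix is redrawn infinitely often, so there is no final configuration from which to build a harmonic function. We prove two results:
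\begin{itemize}
\item[(1)] The walk is Liouville if and only if $G$ is virtually cyclic (Theorem \ref{Thm:main}). Thus the recurrence criterion fails for $G=\Z^2$.
\item[(2)] For $G=\Z$, the displacement and the entropy differ from $n$ by polylogarithmic factors (Theorem \ref{Thm:line}). Thus the line plays the part that the plane plays in \eqref{eq:lamp}.
\end{itemize}

The main difficulty is to prove positive speed over $\Z^2$, where the range gives only the lower bound $n/\log n$. We bound the distance from below by ranks of off-diagonal blocks of the matrix. These ranks are in turn bounded from below by currents of exclusion processes whose clocks are rung by the walker. Finally, we show that the currents are comparable to the local times of the walker. This uses the continuity of local times in the resistance metric, which is strong enough on $\Z^2$ and just too weak on $\Z$.

Section \ref{Sec:frame} contains the definitions and the statements. Section \ref{Sec:res} concerns only the walk on $G$ and establishes the estimate on currents. In Section \ref{Sec:escape} we relate currents to the distance in $\Cl(G)$ and prove Theorem \ref{Thm:main}. Theorem \ref{Thm:line} is proved in Section \ref{Sec:line}.

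\begin{notation}
The letters $c,C,c_1,c_2,\dots$ stand for positive finite constants, which may depend on the group, the step distribution and $q$. We write $a_n\asymp b_n$ when $ca_n\le b_n\le Ca_n$ for large $n$. The cardinality of a set $A$ is $\sharp A$, and $H(\cdot)$ is the Shannon entropy.
\end{notation}

\section{Framework and main results}\label{Sec:frame}

\subsection{Framework}

Let $G$ be an infinite group with a finite symmetric generating set $S$ not containing the identity $o$, and put $D=\sharp S$. The Cayley graph has edges $\{x,xs\}$, $s\in S$, and graph distance $d$. Let $\{X_n\}_{n\ge0}$ be simple random walk on it. It starts at $x$ under $P_x$, and at $o$ if no starting point is indicated. Its local times are
\[
L_n(x)=\sharp\{0\le t<n\mid X_t=x\},
\]
and $\Theta_t$ denotes the shift by time $t$.

Fix a prime power $q$. Let $V$ be the vector space over $\F$ with basis $(e_x)_{x\in G}$, and let $V_A$ be the span of $(e_x)_{x\in A}$. For finite $A\subset G$, let $\GL(A)$ be the group of automorphisms of $V$ that preserve $V_A$ and fix $e_x$ for all $x\notin A$. The union of these groups is denoted by $\mathrm{FGL}(G)$. The group $G$ acts on $V$ by $\pi_xe_y=e_{xy}$.

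\begin{definition}[Lampcloner group]\label{Def:cloner}
The group $\Cl(G)=\mathrm{FGL}(G)\rtimes G$ has the product $(g,x)(g',x')=(g\pi_xg'\pi_x^{-1},xx')$. We equip it with the finite symmetric generating set
\[
\{(u,s)\mid s\in S,\ u\in\GL(\{o,s\})\}
\]
and the corresponding word length $|\cdot|$. The lampcloner walk $\{Y_n\}_{n\ge0}$ is simple random walk for this generating set, started at the identity.
\end{definition}

We can write
\[
Y_n=(g_n,X_n),\qquad g_n=u_1u_2\cdots u_n,
\]
where, given $X=\{X_t\}_{t\ge0}$, the $u_t$ are independent and $u_t$ is uniform in $\GL(\{X_{t-1},X_t\})$. If $\{x,y\}$ is an edge, we call the elements of $\GL(\{x,y\})$ \emph{gates} on that edge. For every $(g,x)\in\Cl(G)$, the matrix $g$ is a product of $|(g,x)|$ gates.

We use the following classical facts; see \cite{KV,Va,LP,Wo}.
\begin{enumerate}
\item[(F1)] Let $\{Y_n\}$ be a random walk on a group whose step distribution $\mu$ is symmetric and has finite generating support. Then $|Y_n|/n$ and $-n^{-1}\log\mu^{*n}(Y_n)$ converge, almost surely and in mean, to constants $v$ and $\mathfrak h$. The Liouville property, $v=0$ and $\mathfrak h=0$ are equivalent.
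\item[(F2)] For simple random walk on a Cayley graph, $(E|Y_n|)^2\le 2n(H(Y_n)+\log2)$. This follows from the Varopoulos--Carne bound $P(Y_n=y)\le2e^{-|y|^2/2n}$.
\item[(F3)] If $X$ is recurrent, then $G$ is virtually $\Z$ or virtually $\Z^2$.
\item[(F4)] If $G$ is virtually $\Z^2$, the effective resistance satisfies $R(x,y)\le C\log(2+d(x,y))$. Indeed, this holds on the square lattice, and a rough isometry between graphs of bounded degree transports flows with a bounded loss in energy.
\end{enumerate}

\subsection{Main results}

\begin{theorem}\label{Thm:main}
Let $G$, $S$ and $q$ be as above.

\noindent (I) If $G$ is not virtually cyclic, there is a constant $v>0$ such that the lampcloner walk satisfies
\[
\lim_{n\to\infty}\frac{|Y_n|}{n}=v\qquad\text{a.s.}
\]
In particular, it has non-constant bounded harmonic functions.

\noindent (II) If $G$ is virtually cyclic, every symmetric random walk on $\Cl(G)$ with finite generating support has zero speed and the Liouville property.
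\end{theorem}

\begin{theorem}\label{Thm:line}
Let $G=\Z$ and $S=\{\pm1\}$. For all large $n$, the lampcloner walk satisfies
\begin{align*}
\frac{c\,n}{(\log n)^4}&\le E|Y_n|\le\frac{Cn\log\log n}{(\log n)^{1/2}},\\
\frac{c\,n}{(\log n)^8}&\le H(Y_n)\le\frac{Cn(\log\log n)^2}{\log n}.
\end{align*}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(1)] The new part of Theorem \ref{Thm:main} is the case where $G$ is virtually $\Z^2$. The transient case follows the lamplighter argument of \cite{KV}. Part (II) is an application of a confinement argument of the kind used by Erschler and Frisch \cite{EF}.
\item[(2)] Part (I) holds for every $S$ and $q$, but its proof uses the uniform distribution of the gates. We do not prove it for arbitrary generating sets of $\Cl(\Z^2)$. Nor do we determine the exact powers of the logarithm in Theorem \ref{Thm:line}.
\end{enumerate}
\end{remark}

\section{Consequences of resistance estimates}\label{Sec:res}

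In this section, either $G$ is virtually $\Z^2$ and we put $K_n=1$, or $(G,S)=(\Z,\{\pm1\})$ and we put $K_n=(\log n)^4$. In both cases $X$ is recurrent, so all the stopping times below are finite almost surely.

A \emph{line} is a self-avoiding path $(z_m)_{m\in\Z}$ in the Cayley graph. Given a line, we say that there is a \emph{signal at $m$} at time $t$ if $(X_{t-1},X_t)=(z_{m-1},z_m)$. Let $\sigma_m(n)$ be the number of signals at $m$ up to time $n$.

For each $i\in\Z$, the signals drive an exclusion process on the line. Initially $z_m$ carries a particle if and only if $m<i$. At a signal at $m$, a particle at $z_{m-1}$ jumps to $z_m$, provided that $z_m$ is empty. Let $J_i(n)$ be the number of jumps into $z_i$ up to time $n$. Clearly $J_i(n)\le\sigma_i(n)$, and we aim at a converse.

\begin{proposition}\label{Prop:current}
There is $c>0$ such that for every line, every $i\in\Z$ and every $n\ge3$,
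\[
E[J_i(n)]\ge cK_n^{-1}E[\sigma_i(n)].
\]
\end{proposition}

We prepare two lemmas. The first compares the local times at two vertices. It is a version of the excursion estimate in \cite{KKLV}; see also \cite{Cr}.

\begin{lemma}\label{Lem:loc}
Let $x,y\in G$, $0<\eta<1$ and $\lambda>0$ satisfy $\lambda DR(x,y)\le\eta^2$. For every almost surely finite stopping time $T$,
\[
E_y\big[e^{\lambda L_T(x)}\big]\le E_y\big[e^{\lambda(1-\eta)^{-2}L_T(y)}\big].
\]
\end{lemma}

\begin{proof}
We may assume $x\ne y$. Put $p=1/(DR(x,y))$. This is the probability that an excursion from $y$ hits $x$, and also the probability that an excursion from $x$ hits $y$. Let $\xi_l$ be the number of visits to $x$ in the $l$-th excursion from $y$. It is zero with probability $1-p$, and otherwise geometric on $\{1,2,\dots\}$ with parameter $p$. With $s=\lambda/\eta$ and $a=1-e^{-s}\le s$, we have $a/p\le\eta$, and therefore
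\[
E_y[e^{s\xi_l}]=1+\frac{a}{1-a/p}\le\exp\Big(\frac{s}{1-\eta}\Big).
\]
The number of excursions begun before $T$ is $L_T(y)$. It is a stopping time for the sequence of excursions, and $L_T(x)\le\sum_{l\le L_T(y)}\xi_l$. Optional stopping gives
\[
E_y\Big[e^{s(L_T(x)-L_T(y)/(1-\eta))}\Big]\le1.
\]
Now apply H\"older's inequality to
\[
e^{\lambda L_T(x)}=\Big(e^{s(L_T(x)-L_T(y)/(1-\eta))}\Big)^{\eta}\Big(e^{\lambda(1-\eta)^{-2}L_T(y)}\Big)^{1-\eta},
\]
and note that the expression in the second bracket is at least $1$.
\end{proof}

We next introduce the last passage times of the exclusion process (cf.\ \cite{Ro}). A \emph{chain of length $k$ from $i$} is a sequence of integers $i=i_0,i_1,\dots,i_k$ with $|i_l-i_{l-1}|=1$. Put $t_0=0$, and let $t_l$ be the time of the first signal at $i_l$ after $t_{l-1}$. Let $T_k(i,m)$ be the maximum of $t_k$ over the chains that end at $m$. It is defined for the $k+1$ integers $m$ with $|m-i|\le k$ and $m-i\equiv k\pmod 2$. Set
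\[
T_k^i=\max_mT_k(i,m),\qquad Z_k^i=L_{T_k^i}(z_i).
\]
The times $T_k(i,m)$ and $T^i_k$ are stopping times, $X_{T_k(i,m)}=z_m$ for $k\ge1$, and $T_k^i$ increases with $k$. Starting a chain later cannot make it finish earlier. Hence $T_{k+1}(i,m)$ is the time of the first signal at $m$ after those of $T_k(i,m\pm1)$ that are defined. For the same reason,
\begin{equation}\label{eq:split}
T^i_{2k}\le\max_m\big\{T_k(i,m)+T_k^m\circ\Theta_{T_k(i,m)}\big\}.
\end{equation}

\begin{lemma}\label{Lem:chain}
There are $c_1,c_2>0$ such that for every line, $i\in\Z$ and $n\ge3$, the random variable
\[
Q=\sum_{j\ge0:\,2^j\le4n}\big(Z^i_{2^j}-c_1K_n2^j\big)^+
\]
satisfies $E_{z_i}[Q]\le c_2$.
\end{lemma}

\begin{proof}
Define
\[
\Psi_k(\lambda)=\sup_{i\in\Z}\frac1\lambda\log E_{z_i}\big[e^{\lambda Z_k^i}\big],
\]
which is non-decreasing in $\lambda>0$. From each visit to $z_i$, the walk follows the path $z_i,z_{i-1},z_{i-2},z_{i-1},z_i,z_{i+1}$ with probability $D^{-5}$. This path produces signals at both $i-1$ and $i+1$. So $Z_1^i$ has a uniform exponential tail, and $\Psi_1(\varepsilon)\le C$ for all sufficiently small $\varepsilon>0$.

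\underline{Step I}: A recursion. Suppose that $\lambda DR(x,y)\le\eta^2$ whenever $d(x,y)\le k$, and write $\lambda'=\lambda(1-\eta)^{-2}$. By \eqref{eq:split}, the strong Markov property and Lemma \ref{Lem:loc},
\begin{align*}
E_{z_i}\big[e^{\lambda Z^i_{2k}}\big]
&\le\sum_mE_{z_i}\big[e^{\lambda L_{T_k(i,m)}(z_i)}\big]\,E_{z_m}\big[e^{\lambda L_{T_k^m}(z_i)}\big]\\
&\le(k+1)\exp\big(\lambda\Psi_k(\lambda)+\lambda'\Psi_k(\lambda')\big).
\end{align*}
Consequently, if $\lambda_j>0$ and $\eta_j\in(0,1)$ satisfy
\begin{equation}\label{eq:cond}
\lambda_{j+1}\le(1-\eta_j)^2\lambda_j,\qquad \lambda_{j+1}D\max_{d(x,y)\le2^j}R(x,y)\le\eta_j^2,
\end{equation}
then $a_j=2^{-j}\Psi_{2^j}(\lambda_j)$ satisfies
\begin{equation}\label{eq:rec}
a_{j+1}\le(1-\eta_j)^{-2}a_j+\frac{j+1}{2^{j+1}\lambda_{j+1}}.
\end{equation}

\underline{Step II}: Choice of parameters. If $G$ is virtually $\Z^2$, take
\[
\lambda_j=\varepsilon2^{-j/2},\qquad\eta_j=\tfrac18\,2^{-j/8}.
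\]
By (F4), \eqref{eq:cond} holds when $\varepsilon$ is a small enough constant. The $\eta_j$ and the last terms in \eqref{eq:rec} are summable, so $\sup_ja_j\le C$.

If $G=\Z$, then $DR(x,y)=2|x-y|$. We take
\[
\lambda_j=\frac{\varepsilon2^{-j}}{(\log n)^2},\qquad\eta_j=\frac1{8\log n},
\]
and again \eqref{eq:cond} holds for a small constant $\varepsilon$. There are at most $C\log n$ indices with $2^j\le4n$. The product of $(1-\eta_j)^{-2}$ over them is bounded, and each last term in \eqref{eq:rec} is at most $C(\log n)^3$.

In both cases, then, $a_j\le c_3K_n$ whenever $2^j\le4n$. With $c_1=c_3+1$, Markov's inequality gives
\[
P_{z_i}\big(Z^i_{2^j}\ge c_1K_n2^j+s\big)\le\exp\big(-\lambda_j(K_n2^j+s)\big),\qquad s\ge0.
\]
Integrating over $s$, we get
\[
E_{z_i}[Q]\le\sum_{j:\,2^j\le4n}\lambda_j^{-1}\exp(-\lambda_jK_n2^j).
\]
Here $\lambda_jK_n2^j$ equals $\varepsilon2^{j/2}$ in the first case and $\varepsilon(\log n)^2$ in the second. In either case the sum is bounded uniformly in $n$.
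\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:current}]
Let $\phi_t(m)$ be $|m-i|$ plus twice the number of jumps into $z_m$ up to time $t$. The difference $\phi_t(m)-\phi_t(m+1)$ is $1$ if $z_m$ is occupied and $-1$ if it is empty. It follows that a signal at $m$ at time $t$ sets
\begin{equation}\label{eq:height}
\phi_t(m)=1+\min\{\phi_{t-1}(m-1),\phi_{t-1}(m+1)\}.
\end{equation}
Let $\tau$ be the time of the first signal at $i$. No particle moves before $\tau$, and $\phi_\tau(i)=2$. We claim that
\begin{equation}\label{eq:lpp}
\phi_t(m)\ge k+2\qquad\text{for }t\ge\tau+T_k(i,m)\circ\Theta_\tau.
\end{equation}
This holds for $k=0$. The step from $k$ to $k+1$ follows from \eqref{eq:height} and the recursive description of $T_{k+1}(i,m)$. Indeed, if $T_k(i,m')$ is undefined for a neighbour $m'$ of $m$, then $\phi_t(m')\ge|m'-i|=k+2$ at all times.

Suppose that $\tau\le n$, and write $J=J_i(n)$, so that $1\le J\le n$. Since $\phi_n(i)=2J$, \eqref{eq:lpp} shows that $n<\tau+T^i_{2J}\circ\Theta_\tau$. Choose $j$ with $2J\le2^j<4J$. Every signal at $i$ is a visit to $z_i$ at or after time $\tau$, so
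\[
\sigma_i(n)\le Z^i_{2^j}\circ\Theta_\tau\le4c_1K_nJ+Q\circ\Theta_\tau.
\]
If $\tau>n$, then $\sigma_i(n)=0$. The strong Markov property and Lemma \ref{Lem:chain} now yield
\[
E[\sigma_i(n)]\le4c_1K_nE[J_i(n)]+c_2P(\tau\le n)\le(4c_1K_n+c_2)E[J_i(n)].\qedhere
\]
\end{proof}

\section{Rate of escape}\label{Sec:escape}

The idea behind Theorem \ref{Thm:main}(I) is the following. For $A\subset G$, consider the block of $g_n$ with columns in $A$ and rows outside $A$. Only gates on the boundary of $A$ can change its rank, so these ranks bound the word length from below. If we were free to choose the gates, we could use transpositions to imitate the exclusion process of Section \ref{Sec:res}, and the rank would equal the current. We will see that random gates achieve a fixed proportion of this rank.

\subsection{Relations between the distance and the ranks}

For subspaces $U,W\subset V$, put
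\[
\delta(U,W)=\dim U/(U\cap W)+\dim W/(U\cap W).
\]
This is a metric with values in $[0,\infty]$, invariant under automorphisms of $V$, and $\delta(V_A,V_B)=\sharp(A\triangle B)$. Define
\[
\rho_A(g)=\delta(gV_A,V_A),\qquad g\in\mathrm{FGL}(G).
\]
The rank of the block of $g$ with columns in $A$ and rows outside $A$ is $\dim gV_A/(gV_A\cap V_A)$, which is at most $\rho_A(g)$. The triangle inequality gives
\begin{equation}\label{eq:rho}
\rho_A(gg')\le\rho_A(g)+\rho_A(g'),\qquad|\rho_A(g)-\rho_B(g)|\le2\,\sharp(A\triangle B).
\end{equation}
A gate $u$ on an edge satisfies $\rho_A(u)\le2$, and $\rho_A(u)=0$ unless exactly one end of the edge lies in $A$.

Now let $f:G\to\Z$ change by at most $M$ along each edge, and put $A^i=\{f<i\}$. Each edge lies on the boundary of at most $M$ of these sets. Hence
\begin{equation}\label{eq:length}
\sum_{i\in\Z}\rho_{A^i}(g_n)\le2M|Y_n|.
\end{equation}

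We call a sequence of sets $A=A_0,A_1,\dots,A_n$ \emph{admissible} if it is a function of $X$ and each $A_t$ is either $A_{t-1}$ or the image of $A_{t-1}$ under the transposition of $X_{t-1}$ and $X_t$.

\begin{proposition}\label{Prop:rank}
There is $c>0$, depending only on $q$, such that for every $A\subset G$ and every admissible sequence starting at $A$,
\[
E[\rho_A(g_n)\mid X]\ge c\,\sharp(A_n\triangle A).
\]
\end{proposition}

The proof rests on an exact identity. It is a finite field counterpart of the recursion for the average purity in random unitary circuits \cite{NVH,KRPS}. Put $\theta=2\sqrt q/(q+1)$, so that $q^{-1/2}\le\theta<1$.

\begin{lemma}\label{Lem:wall}
Let $x\in B$ and $y\notin B$, and put $B^-=B\setminus\{x\}$ and $B^+=B\cup\{y\}$. If $\delta(U,V_B)<\infty$ and $u$ is uniform in $\GL(\{x,y\})$, then
\[
E\big[q^{-\delta(U,uV_B)/2}\big]=\frac\theta2\Big(q^{-\delta(U,V_{B^-})/2}+q^{-\delta(U,V_{B^+})/2}\Big).
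\]
\end{lemma}

\begin{proof}
Let $W$ be the projection of $U\cap V_{B^+}$ to $V_{\{x,y\}}$ along $V_{B^-}$. For every subspace $N\subset V_{\{x,y\}}$,
\[
\delta(U,V_{B^-}\oplus N)=\delta(U,V_{B^-})+\dim N-2\dim(N\cap W).
\]
We have $uV_B=V_{B^-}\oplus N$, where $N$ is uniform among the $q+1$ one-dimensional subspaces of $V_{\{x,y\}}$. Divide both sides of the claimed identity by $q^{-\delta(U,V_{B^-})/2}$. For $\dim W=0,1,2$, the left side becomes, respectively,
\[
q^{-1/2},\qquad\frac{q\cdot q^{-1/2}+q^{1/2}}{q+1},\qquad q^{1/2}.
\]
The right side becomes $\frac\theta2(1+q^{\dim W-1})$, which takes the same three values.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:rank}]
Let $U_t=g_t^{-1}V_A$. For sets $B$ with $\sharp(A\triangle B)<\infty$, we show by induction on $t$ that
\begin{equation}\label{eq:ind}
F_t(B):=E\big[q^{-\delta(U_t,V_B)/2}\bigm|X\big]\le\theta^{\sharp(A_t\triangle B)}.
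\end{equation}
For $t=0$ this follows from $q^{-1/2}\le\theta$. For $t\ge1$, we have $\delta(U_t,V_B)=\delta(U_{t-1},u_tV_B)$, and $u_t$ is independent of $U_{t-1}$ given $X$.

If $B$ contains both or neither of $X_{t-1},X_t$, then neither side of \eqref{eq:ind} changes from $t-1$ to $t$. Otherwise, let $B^\pm$ be as in Lemma \ref{Lem:wall} for this edge. These two sets are invariant under the transposition of its ends, so
\[
\sharp(A_{t-1}\triangle B^\pm)=\sharp(A_t\triangle B^\pm)\ge\sharp(A_t\triangle B)-1.
\]
By Lemma \ref{Lem:wall} and the induction hypothesis,
\[
F_t(B)=\tfrac\theta2\big(F_{t-1}(B^-)+F_{t-1}(B^+)\big)\le\theta^{\sharp(A_t\triangle B)}.
\]
This proves \eqref{eq:ind}. Take $t=n$ and $B=A$. Since $\delta(U_n,V_A)=\rho_A(g_n)$, Jensen's inequality gives the assertion with $c=2\log(1/\theta)/\log q$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}(I)}

To apply Proposition \ref{Prop:current}, we need a periodic family of disjoint lines.

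\begin{lemma}\label{Lem:lines}
Let $G$ be virtually $\Z^2$. There are pairwise disjoint lines $(z^l_m)_{m\in\Z}$, $l\in\Z$, and a Lipschitz function $f:G\to\Z$ such that $f(z^l_m)=m$ for all $l,m$, and every vertex is within a bounded distance of one of the lines.
\end{lemma}

\begin{proof}
Let $\langle a,b\rangle\cong\Z^2$ have finite index in $G$. It acts on the Cayley graph by left multiplication, freely on the vertices. Among the paths $y_0,\dots,y_p$ with $y_p=a^ky_0$ for some $k\ne0$, choose one with $p$ minimal. Then $y_0,\dots,y_{p-1}$ lie in distinct $\langle a\rangle$-orbits, since otherwise we could pass to a subpath or erase a loop. Put $\alpha=a^k$. The formula $z_{m+jp}=\alpha^jy_m$, for $0\le m<p$ and $j\in\Z$, defines a line.

This line is a union of $p$ orbits of $\langle\alpha\rangle$, so it meets its translate by $b^l$ for only finitely many $l$. For a sufficiently high power $\beta$ of $b$, the lines $z^l_m=\beta^lz_m$ are therefore pairwise disjoint. Their union is invariant under $\Lambda=\langle\alpha,\beta\rangle$, which has finitely many orbits. So every vertex is within a bounded distance of this union.

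The vertices $z_0,\dots,z_{p-1}$ lie in distinct $\Lambda$-orbits. Put $f(z_m)=m$ for $0\le m<p$, put $f=0$ at one vertex of each remaining orbit, and extend $f$ by $f(\alpha^j\beta^lx)=f(x)+jp$. This function is Lipschitz because $\Lambda$ has finitely many orbits of edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}(I)]
By (F1), it suffices to show that $E|Y_n|\ge cn$ for large $n$.

Suppose first that $X$ is transient. A product of $k$ gates moves at most $2k$ basis vectors, so
\[
2|Y_n|\ge\sharp\{x\mid g_ne_x\ne e_x\}.
\]
Given $X$ and a vertex $x\in\{X_0,\dots,X_n\}$, let $t\le n$ be the last step with $x\in\{X_{t-1},X_t\}$. Then $g_ne_x=g_{t-1}u_te_x$, where $u_te_x$ is independent of $g_{t-1}$ and uniform on $q^2-1\ge3$ vectors. Thus $g_ne_x\ne e_x$ with probability at least $2/3$, and
\[
E|Y_n|\ge\tfrac13E[\sharp\{X_0,\dots,X_n\}]\ge\tfrac n3\,P(X_t\ne o\text{ for all }t\ge1).
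\]

Suppose now that $X$ is recurrent. By (F3), $G$ is virtually $\Z^2$. Take the lines and the function $f$ from Lemma \ref{Lem:lines}. Write $J^l_i(n)$ and $\sigma^l_i(n)$ for the quantities of Section \ref{Sec:res} on the $l$-th line.

Fix $i$ and place particles on $A^i=\{f<i\}$. Let the particles on the lines move by the exclusion rule, and leave the others at rest. Since the lines are disjoint, these processes do not interfere, and the occupied sets form an admissible sequence $(A_t)$. At time $n$, the $l$-th line has $J^l_i(n)$ particles outside $A^i$ and the same number of empty sites in $A^i$. So
\[
\sharp(A_n\triangle A^i)=2\sum_lJ_i^l(n).
\]
Combining \eqref{eq:length}, Proposition \ref{Prop:rank} and Proposition \ref{Prop:current}, we obtain
\begin{equation}\label{eq:combine}
E|Y_n|\ge c_1\sum_iE[\rho_{A^i}(g_n)]\ge c_2\sum_{i,l}E[J^l_i(n)]\ge\frac{c_3}{K_n}E\Big[\sum_{i,l}\sigma^l_i(n)\Big].
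\end{equation}
The last sum counts all the signals on all the lines up to time $n$. There is an integer $k$ such that, from any vertex, the walk produces a signal within $k$ steps with probability at least $D^{-k}$. The last expectation is therefore at least $D^{-k}\lfloor n/k\rfloor$. As $K_n=1$, this finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}(II)}

Only in this subsection, $Y_n=(g_n,X_n)$ is an arbitrary symmetric walk on $\Cl(G)$ with finite generating support. Its projection $X$ is a symmetric walk with bounded steps on a virtually cyclic group. By the invariance principle, for every $\varepsilon>0$,
\[
\liminf_{n\to\infty}P\Big(\max_{t\le n}d(o,X_t)\le\varepsilon\sqrt n\Big)>0.
\]
On this event, $Y_n\in\GL(B_n)\times B_n$, where $B_n$ is the ball of radius $\varepsilon\sqrt n+C$ about $o$. Since $G$ has linear growth, this set has at most $\exp(C\varepsilon^2n+o(n))$ elements, with $C$ independent of $\varepsilon$. By (F1), sets that contain $Y_n$ with probability bounded away from zero have at least $\exp(\mathfrak hn-o(n))$ elements. Hence $\mathfrak h\le C\varepsilon^2$ for all $\varepsilon>0$. So $\mathfrak h=0$, and (F1) gives the assertion.\qed

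\section{The walk over the line}\label{Sec:line}

We now take $G=\Z$ and $S=\{\pm1\}$, and prove Theorem \ref{Thm:line}. By (F2), it is enough to prove the lower bound on $E|Y_n|$ and the upper bound on $H(Y_n)$.

\begin{proof}[Proof of the lower bound on $E|Y_n|$]
The derivation of \eqref{eq:combine} applies to the single line $z_m=m$ with $f(m)=m$. The signals are the steps to the right, whose expected number is $n/2$, and $K_n=(\log n)^4$.
\end{proof}

For the upper bound, put
\[
r_x(g)=\rho_{(-\infty,x]}(g)+\rho_{(x,\infty)}(g).
\]
By \eqref{eq:rho}, $r_x$ is subadditive and $|r_x(g)-r_{x+1}(g)|\le4$. A gate on $\{x,x+1\}$ has $r_x\le4$, and all other gates have $r_x=0$. Reflection in the origin exchanges $r_x$ and $r_{-x-1}$.

The ranks are Lipschitz in $x$, whereas the local times fluctuate much more, so the two cannot be proportional. Curien, Hutchcroft and Nachmias \cite{CHN} proved a related qualitative statement, the sublinearity of horizontal distances in causal maps, by a subadditivity argument. We need a rate. Let $\tau_k$ be the time of the $k$-th return to $0$, and set
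\[
b_k=k^{-1}E[r_0(g_{\tau_k})].
\]
An excursion from $x$ crosses $\{x,x+1\}$ at most twice. In particular $b_k\le8$.

\begin{proposition}\label{Prop:gain}
For all integers $k,m\ge1$,
\[
b_{m^2k}\le\Big(1-\frac1{2\sqrt m}\Big)b_k+\frac{16}m.
\]
\end{proposition}

We first record how $b_k$ controls the rank at other places and times.

\begin{lemma}\label{Lem:wald}
For $x\ge0$, $k\ge1$ and every almost surely finite stopping time $T$,
\[
E[r_x(g_T)]\le b_kE[L_T(x)]+16k\,P(L_T(x)\ge1).
\]
\end{lemma}

\begin{proof}
The edge $\{x,x+1\}$ is not crossed before the first visit to $x$. Divide the subsequent path into blocks of $k$ excursions from $x$. Let $\xi_l$ be the value of $r_x$ on the product of the gates in the $l$-th block. It is independent of the history up to the beginning of that block, and has mean $kb_k$.

Exactly $N=\lceil L_T(x)/k\rceil$ blocks begin before $T$, and any part of a block contributes at most $8k$. Therefore
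\[
r_x(g_T)\le\sum_{l\le N}\xi_l+8k1_{\{N\ge1\}}.
\]
Wald's identity and $b_k\le8$ give the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:gain}]
Put $h=mk$ and $N=mh$. Let $w_l$ be the product of the gates in the $l$-th excursion from $0$, and write $\zeta_l^+=r_h(w_l)$ and $\zeta_l^-=r_{-h-1}(w_l)$. By the Lipschitz property and subadditivity,
\begin{equation}\label{eq:min}
r_0(g_{\tau_N})\le\min\Big\{\sum_{l\le N}\zeta_l^+,\sum_{l\le N}\zeta_l^-\Big\}+8h.
\end{equation}
An excursion from $0$ hits $h$ with probability $1/(2h)$ and visits it once on average. By Lemma \ref{Lem:wald} and reflection,
\[
\kappa:=E[\zeta_l^+]=E[\zeta_l^-]\le b_k+8/m.
\]

Call an excursion long if it hits $h$ or $-h$, and put $\zeta_l=\zeta_l^++\zeta_l^-$. Then $\zeta_l$ vanishes unless the excursion is long, and its conditional mean for a long excursion is $2\kappa h$. The number $M$ of long excursions among the first $N$ is binomial with mean $m$. By H\"older's inequality,
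\[
E[\sqrt M]\ge(E[M])^{3/2}(E[M^2])^{-1/2}\ge\sqrt{m/2}.
\]
At most one of $\zeta_l^\pm$ is non-zero. By reflection, the differences $\zeta_l^+-\zeta_l^-$ are thus distributed as the $\zeta_l$ multiplied by independent fair signs. Khintchine's inequality (with constant $1/\sqrt2$) and the Cauchy--Schwarz inequality give
\begin{align*}
E\Big|\sum_{l\le N}(\zeta_l^+-\zeta_l^-)\Big|
&\ge\frac1{\sqrt2}E\Big[\Big(\sum_{l\le N}\zeta_l^2\Big)^{1/2}\Big]
\ge\frac1{\sqrt2}E\Big[\frac{1_{\{M\ge1\}}}{\sqrt M}\sum_{l\le N}\zeta_l\Big]\\
&=\sqrt2\,\kappa h\,E[\sqrt M]\ge\kappa h\sqrt m.
\end{align*}
Since $2\min\{a,b\}=a+b-|a-b|$, taking expectations in \eqref{eq:min} yields
\[
Nb_N\le\kappa N-\tfrac12\kappa h\sqrt m+8h.
\]
Divide by $N=mh$ and insert the bound on $\kappa$.
\end{proof}

\begin{proof}[Proof of the upper bound on $H(Y_n)$]
Iterating Proposition \ref{Prop:gain} from $b_1\le8$, we get
\[
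b_{m^{2j}}\le8e^{-j/(2\sqrt m)}+32/\sqrt m.
\]
For large $n$, take
\[
m=\Big\lceil\Big(\frac{\log n}{100(\log\log n)^2}\Big)^2\Big\rceil,\qquad j=\Big\lfloor\frac{\log n}{16\log\log n}\Big\rfloor,\qquad k=m^{2j}.
\]
Then $k\le n^{1/4}$ and $j/(2\sqrt m)\ge\log\log n$, so $b_k\le C(\log\log n)^2/\log n$. The interval $I=\{X_0,\dots,X_n\}$ satisfies $E[\sharp I]\le C\sqrt n$. Summing Lemma \ref{Lem:wald} over $x\ge0$ with $T=n$, and using reflection for $x<0$, we find
\begin{equation}\label{eq:sumr}
\sum_{x\in\Z}E[r_x(g_n)]\le2b_kn+32kE[\sharp I]\le\frac{Cn(\log\log n)^2}{\log n}.
\end{equation}

It remains to bound the entropy by this sum. Condition on $I$ and regard $g_n$ as an $I\times I$ matrix. Let $W_x$ be the row space of its block with rows $>x$ and columns $\le x$. Then $\dim W_x\le r_x(g_n)$, and $W_x=0$ for $x=\min I-1$.

To pass from this block to the next one, we delete a row and add a column. Hence $W_{x+1}$ is a subspace of $W_x\oplus\F$ of codimension at most $2$, that is, the common kernel of two linear forms on this space. The part of row $x+1$ in the columns $\le x+1$ also belongs to $W_x\oplus\F$. Given $W_x$, there are therefore at most $q^{3(\dim W_x+1)}$ possibilities for $W_{x+1}$ and this partial row together.

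Revealing these data for increasing $x$ determines all entries on and below the diagonal. The same procedure applied to the transpose determines the remaining entries. The pair $(I,X_n)$ has entropy at most $C\log n$, so the chain rule gives
\[
H(Y_n)\le C\log n+6\log q\,\Big(\sum_{x\in\Z}E[r_x(g_n)]+E[\sharp I]\Big).
\]
Together with \eqref{eq:sumr}, this completes the proof of Theorem \ref{Thm:line}.
\end{proof}

\end{document}
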